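\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\rk}{rk}
\newcommand{\F}{\mathbb F}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Fqm}{\mathbb F_{q^m}}
\newcommand{\Zm}{\mathbb Z_m}
\newcommand{\code}{\mathsf C}
\newcommand{\Gab}[1]{\mathsf{Gab}[#1]}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\mat}[1]{\mathbf{#1}}

\begin{document}

\title{List Sizes of Gabidulin Codes and Rank-Metric Codes\\ Beyond Half the Minimum Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Between half the minimum distance and the Johnson radius, exponential lists for Gabidulin codes have been known only for special parameters. We prove four bounds on the list size at a radius $\tau$ with $d/2\le\tau<d$, where $d$ is the minimum rank distance. First, \emph{every} Gabidulin code of length $n$ over $\F_{q^n}$ has a list of more than $q^{2\tau-d+1}$ codewords. Its relative list decoding radius is therefore exactly half its relative distance, at every rate and for all lengths. Second, if $\tau$ divides $n$, there are lists of at least $\frac12q^{n-\tau+\lfloor(2\tau-d)^2/4\rfloor}$ codewords. This yields linear codes with lists of size $q^{\Omega(n^2)}$ at any relative radius above half the relative distance. Third, for prime extension degree we prove upper bounds, which show that the first bound is tight within a factor of two for codes of dimension one. Fourth, we determine the largest list size of an arbitrary code of $m\times n$ matrices, $n\le m$, up to an absolute constant factor for all $\tau\le m/2$. This closes a gap of a factor of two in the exponent between two bounds of Wachter-Zeh.
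\end{abstract}

\begin{IEEEkeywords}
Rank-metric codes, Gabidulin codes, list decoding, constant-rank codes, linear sets
\end{IEEEkeywords}

\section{Introduction}

A rank-metric code is a set of $m\times n$ matrices over $\Fq$, or of vectors in $\Fqm^n$, in which distance is measured by the rank of the difference. Such codes provide error control in random linear network coding \cite{SKK}. The best known family is that of \emph{Gabidulin codes} \cite{Delsarte,Gabidulin,Roth}. Like Reed--Solomon codes, they are evaluation codes, attain the Singleton bound, and can be decoded efficiently below half the minimum distance $d$.

Reed--Solomon codes can also be \emph{list decoded} efficiently up to the Johnson radius $\tau_J=n-\sqrt{n(n-d)}$ \cite{GS}. Wachter-Zeh \cite{WZ} studied the corresponding question in rank metric. She showed that Gabidulin codes with $n=m$ have exponentially large lists beyond $\tau_J$, and left the region between $d/2$ and $\tau_J$ open. For arbitrary rank-metric codes and a radius $\tau\le n/2$, she constructed lists of size $q^{(n-\tau)(\tau-\lfloor(d-1)/2\rfloor)}$ and gave an upper bound whose exponent is about twice as large. She also asked for a similar lower bound for linear codes.

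Raviv and Wachter-Zeh \cite{RW} found Gabidulin codes with exponential lists already at $\tau=d/2$. Their construction needs a large common divisor of $n$ and $\tau$. For fixed relative distance and a fixed relative radius below the Johnson radius, their lists have size $q^{O(n)}$. Trombetti and Zullo \cite{TZ} and Santonastaso and Zullo \cite{SZ} extended the method to further codes and to further special families of subspace polynomials. To our knowledge, no exponential lower bound below the Johnson radius was known that holds for all lengths. In the other direction, Guo, Xing, Yuan and Zhang \cite{GXYZ} and Yuan and Zhu \cite{YZ} showed that Gabidulin codes with random evaluation points achieve list decoding capacity when $m/n$ is large. A negative result for all evaluation points must therefore restrict $m$.

We derive four bounds, each for radii $d/2\le\tau<d$.
\begin{itemize}
\item \emph{Bound I.} Every Gabidulin code with $n=m$ has list size greater than $q^{2\tau-d+1}$, without any condition on $q$, $n$ or the rate. In terms of relative distance and relative radius, this settles the whole region left open in \cite{WZ}. There are also versions for all $n\le m$.
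\item \emph{Bound II.} If in addition $\tau\mid n$, the list size is at least $\frac12q^{n-\tau+\lfloor(2\tau-d)^2/4\rfloor}$. Thus linear codes, too, can have lists whose exponent is quadratic in $n$.
\item \emph{Bound III.} If $m$ is prime, the list size is less than $2q^{2\tau-d+1}$ for codes of dimension $k=1$, and less than $2q^k$ for $\tau=d/2$. So Bound~I is sharp in general, and it is false that every Gabidulin code with $n=m$ has exponential lists at the first integer radius beyond unique decoding.
\item \emph{Bound IV.} For $\tau\le m/2$, the largest list size of a rank-metric code is $q^{\min\{(2\tau-d+1)(n-\tau),\,\tau(n-d+1)\}}$ up to a factor of at most $3.5$.
\end{itemize}

Section~\ref{sec:prelim} collects the notation and the tools. Section~\ref{sec:lower} proves the two lower bounds for Gabidulin codes, and Section~\ref{sec:upper} the upper bound for prime extension degree. Section~\ref{sec:general} treats arbitrary codes. Section~\ref{sec:concl} compares the bounds and states what remains open.

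\section{Preliminaries}\label{sec:prelim}

\subsection{Finite Fields and Linearized Polynomials}

Throughout, $q$ is a prime power and $n\le m$. Subspaces, dimensions and ranks are taken over $\Fq$ unless stated otherwise. The number of $r$-dimensional subspaces of $\Fq^n$ is $\qbin nr\ge q^{r(n-r)}$. We put
\[
\kappa_q=\prod_{i\ge1}(1-q^{-i})>0.288 .
\]

We write $x^{[i]}=x^{q^i}$. A \emph{linearized polynomial} $f=\sum_if_ix^{[i]}$ over $\Fqm$ defines an $\Fq$-linear map on $\Fqm$. Its $q$-degree $\deg_qf$ is the largest $i$ with $f_i\ne0$. We use the following standard facts \cite{Ore,LN}.
\begin{itemize}
\item Under addition and composition, these polynomials form a ring without zero divisors. If $f\ne0$, then $\dim\ker f\le\deg_qf$.
\item For a subspace $V\subseteq\Fqm$, the polynomial $M_V=\prod_{v\in V}(x-v)$ is linearized of $q$-degree $\dim V$, and its coefficient of $x$ is nonzero. If $f$ vanishes on $V$, then $f=u\circ M_V$ for a linearized polynomial $u$.
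\item If $v_1,\dots,v_r$ are linearly independent, any $r$ consecutive rows of the \emph{Moore matrix} $(v_j^{[i]})_{i,j}$ are linearly independent over $\Fqm$.
\end{itemize}

\begin{lemma}[Prescribed Image, \cite{Ore}]\label{lem:image}
Let $H\subseteq\Fqm$ be a subspace of dimension $m-s$. There is a linearized polynomial $Y$ of $q$-degree $s$ with image $H$, and hence with a kernel of dimension $s$.
\end{lemma}
\begin{IEEEproof}
Write $x^{[m]}-x=Y\circ M_H$, so that $\deg_qY=s$. Since $x^{[m]}-x$ commutes with $Y$, we have $Y\circ M_H\circ Y=Y\circ(x^{[m]}-x)$. Cancelling $Y$ gives $M_H\circ Y=x^{[m]}-x$. So the image of $Y$ lies in $H$, and its dimension is at least $m-s$.
\end{IEEEproof}

\subsection{Gabidulin Codes}

A basis of $\Fqm$ identifies $\Fqm^n$ with $\Fq^{m\times n}$. The rank distance of two words is the rank of their difference.

\begin{definition}[Gabidulin Code, \cite{Gabidulin}]
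Let $\alpha_1,\dots,\alpha_n\in\Fqm$ be linearly independent. The code $\Gab{n,k}$ consists of the words $(f(\alpha_1),\dots,f(\alpha_n))$, where $f$ is linearized over $\Fqm$ and $\deg_qf<k$.
\end{definition}

Its minimum distance is $d=n-k+1$. We call $V=\langle\alpha_1,\dots,\alpha_n\rangle$ the \emph{evaluation space} and identify a word $(r_1,\dots,r_n)$ with the linear map $R:V\to\Fqm$ given by $R(\alpha_j)=r_j$. The rank of the word is $\dim R(V)$. Up to an isometry, the code thus depends only on $V$ and $k$. If $n=m$, then $V=\Fqm$, and we say that the code has \emph{full length}.

\subsection{Matroids}

Section~\ref{sec:upper} uses three standard results on matroids; see \cite[Chapters 4 and 11]{Oxley} and \cite{Edmonds}.
\begin{enumerate}
\item[(M1)] Let $\phi$ be an increasing, submodular, integer-valued function on the subsets of a finite set. The sets $B$ such that $|X|\le\phi(X)$ for all nonempty $X\subseteq B$ are the independent sets of a matroid.
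\item[(M2)] Two matroids on a set $D$ with rank functions $r_1,r_2$ have a common independent set of size $\min_{X\subseteq D}\big(r_1(X)+r_2(D\setminus X)\big)$.
\item[(M3)] Being equal or lying in a common circuit is an equivalence relation. If it has a single class, the matroid is \emph{connected}. In that case the ground set has no partition into two or more nonempty parts whose ranks add up to the rank of the matroid.
\end{enumerate}

A matroid on $\Zm=\mathbb Z/m\mathbb Z$ is \emph{cyclic} if it is invariant under $i\mapsto i+1$.

\begin{lemma}[Consecutive Elements]\label{lem:consecutive}
In a cyclic matroid of rank $r$, any $r$ cyclically consecutive elements are independent.
\end{lemma}
\begin{IEEEproof}
Suppose that $j$ lies in the closure of $\{0,\dots,j-1\}$. By translation and induction, so does every element. Hence $j\ge r$, and $\{0,\dots,r-1\}$ is independent.
\end{IEEEproof}

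\subsection{Problem Statement}

Let $\mathcal B_\tau(\mathbf r)$ be the ball of rank radius $\tau$ around $\mathbf r$. The \emph{list size} of a code $\code$ is
\[
\ell(\code,\tau)=\max_{\mathbf r\in\Fqm^n}\big|\code\cap\mathcal B_\tau(\mathbf r)\big| .
\]
It equals one if $2\tau<d$. If it is exponential in $n$, no list decoder runs in polynomial time.

\begin{problem}[List Size Beyond Half the Distance]
Let $d/2\le\tau<d\le n\le m$. Bound $\ell(\code,\tau)$ for Gabidulin codes $\code$ of minimum distance $d$. Determine the maximum $L_q(m,n,d,\tau)$ of $\ell(\code,\tau)$ over all codes $\code\subseteq\Fq^{m\times n}$ of minimum distance at least $d$.
\end{problem}

These inequalities are assumed from now on, and we abbreviate
\[
k=n-d+1,\qquad e=2\tau-d,\qquad\text{so that }0\le e<\tau .
\]

\section{Lower Bounds on the List Size of Gabidulin Codes}\label{sec:lower}

\subsection{A Lower Bound for All Parameters}

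The idea is to pass to a short code whose evaluation space we are free to choose. The first lemma uses the familiar shortening of Gabidulin codes in reverse. It shows that among all Gabidulin codes over $\Fqm$ of a given distance, the full-length code has the largest lists.

\begin{lemma}[Lengthening]\label{lem:lengthen}
Let $\code_0$ be a Gabidulin code over $\Fqm$ of length $n_0$ and minimum distance $d$, and let $n_0\le n\le m$. There is a Gabidulin code $\code$ over $\Fqm$ of length $n$ and minimum distance $d$ with $\ell(\code,\tau)\ge\ell(\code_0,\tau)$.
\end{lemma}
\begin{IEEEproof}
Let $V_0$ and $k_0$ be the evaluation space and the dimension of $\code_0$, and let $s=n-n_0$. Since $m-s\ge n_0$, there is a subspace $H\supseteq V_0$ of dimension $m-s$. Take $Y$ from Lemma~\ref{lem:image}. Then $V=Y^{-1}(V_0)$ has dimension $n$, and $Y(V)=V_0$. Let $\code$ have evaluation space $V$ and dimension $k_0+s$. Its minimum distance is $d$.

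The map $f\mapsto f\circ Y$ embeds $\code_0$ in $\code$. For any word $R_0:V_0\to\Fqm$,
\[
(R_0\circ Y-f\circ Y)(V)=(R_0-f)(V_0).
\]
So a list around $R_0$ is mapped into the list around $R_0\circ Y$.
\end{IEEEproof}

For the short code we take dimension one. The next proposition translates a known configuration into the language of list decoding: the linear sets of minimum size of Jena and Van de Voorde \cite{JV}, which generalize an example of Lunardon and Polverino \cite{LP}.

\begin{proposition}[Dimension One]\label{prop:one}
Let $\Fqm=\Fq(\alpha)$, and let $\code_0$ be the code $\Gab{d,1}$ with evaluation points $1,\alpha,\dots,\alpha^{d-1}$. Then $\ell(\code_0,\tau)\ge q^{2\tau-d+1}+1$.
\end{proposition}
\begin{IEEEproof}
Put $w=d-\tau$, so that $1\le w\le\tau$. Define the word $R$ by $R(\alpha^i)=\alpha^i$ for $i<w$ and $R(\alpha^i)=0$ for $w\le i<d$. It has rank $w$, so the zero codeword is in the list.

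There are $q^{\tau-w+1}=q^{2\tau-d+1}$ polynomials $p\in\Fq[T]$ with $\deg p\le\tau$ and $p\equiv1\pmod{T^w}$. Their values $p(\alpha)$ are distinct and nonzero, because $\tau<m$. If $h\in\Fq[T]$ has degree less than $w$, then $\deg(hp)<d$ and $hp\equiv h\pmod{T^w}$. Therefore
\[
R\big(h(\alpha)p(\alpha)\big)=h(\alpha).
\]
So $R$ agrees with the codeword $p(\alpha)^{-1}x$ on a subspace of dimension $w$. Their distance is at most $d-w=\tau$.
\end{IEEEproof}

\begin{theorem}[Bound I: Lower Bound for All Parameters]\label{thm:I}
Let $d/2\le\tau<d\le n\le m$ and $k=n-d+1$.
\begin{enumerate}
\item There is a code $\code=\Gab{n,k}$ over $\Fqm$ with
\begin{equation}\label{eq:I}
\ell(\code,\tau)\ge q^{2\tau-d+1}+1 .
\end{equation}
If $n=m$, then \eqref{eq:I} holds for \textbf{every} $\Gab{n,k}$.
\item If $2\tau>m-k$, then \textbf{every} code $\code=\Gab{n,k}$ over $\Fqm$ satisfies $\ell(\code,\tau)\ge q^{2\tau+k-m}+1$.
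\end{enumerate}
\end{theorem}
\begin{IEEEproof}
For the first part, apply Lemma~\ref{lem:lengthen} to the code of Proposition~\ref{prop:one}. If $n=m$, there is only one evaluation space.

For the second part, the code $\Gab{m,k}$ has distance $d'=m-k+1$, and $d'/2\le\tau<d'$. By the first part it has a list of at least $q^{2\tau-d'+1}+1=q^{2\tau+k-m}+1$ codewords. Restrict the received word and these codewords to the evaluation space of $\code$. No rank increases, and the codewords remain distinct because $k\le n$.
\end{IEEEproof}

\begin{corollary}[List Decoding Radius]\label{cor:radius}
Consider any sequence of full-length Gabidulin codes with $n\to\infty$, $d/n\to\delta$ and $\tau/n\to\rho$. If $\delta/2<\rho<\delta$, the list size is at least $q^{(2\rho-\delta-o(1))n}$.
\end{corollary}

\begin{remark}[Other Evaluation Points]
The bound \eqref{eq:I} also holds in the setting of \cite{RW}, where $n\mid m$ and the evaluation space is $\beta\F_{q^n}$. Such a code contains a full-length Gabidulin code over $\F_{q^n}$ with the same distance. The second part of Theorem~\ref{thm:I} needs neither divisibility nor special evaluation points. It gives a partial answer to the question in \cite{SZ} about the case $n\nmid m$.
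\end{remark}

\subsection{A Lower Bound with Quadratic Exponent}

Raviv and Wachter-Zeh \cite{RW} obtain $(q^n-1)/(q^\tau-1)$ codewords by scaling the trace polynomial from $\F_{q^n}$ to $\F_{q^\tau}$. We surround this polynomial by the two factors of a fixed subspace polynomial. A subspace polynomial has very many factorizations, and almost all of them give different codewords.

\begin{theorem}[Bound II: Lower Bound for $\tau\mid n$]\label{thm:II}
Let $n=m$, $\tau\mid n$, $d/2\le\tau<d$ and $e=2\tau-d$. The code $\code=\Gab{n,n-d+1}$ satisfies
\[
\ell(\code,\tau)\ \ge\ \qbin{e}{\lfloor e/2\rfloor}\left(\frac{q^n-1}{q^\tau-1}-\big(q^{\lfloor e/2\rfloor}-1\big)^2\right)\ \ge\ \tfrac12\,q^{\,n-\tau+\lfloor e^2/4\rfloor}.
\]
\end{theorem}
\begin{IEEEproof}
Since $\tau<n$ and $\tau\mid n$, we have $n\ge2\tau$. The trace polynomial $T=\sum_{j=0}^{n/\tau-1}x^{[j\tau]}$ has rank $\tau$. Fix a subspace $N\subseteq\F_{q^n}$ of dimension $e$. For a subspace $N'\subseteq N$ of dimension $\lceil e/2\rceil$ and $\lambda\in\F_{q^n}^*$, put $v=\lambda M_{N'}$ and write $M_N=u\circ v$. The polynomial
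\[
\Phi=u\circ T\circ v=\sum_{j=0}^{n/\tau-1}u\circ x^{[j\tau]}\circ v
\]
has rank at most $\tau$. Its $j$th summand contains only monomials $x^{[i]}$ with $j\tau\le i\le j\tau+e$, and the summand for $j=0$ is $M_N$. Hence
\[
\Phi=M_N+f\circ x^{[\tau]},\qquad \deg_qf\le n-2\tau+e=k-1 .
\]
Let $R$ be the word $x\mapsto M_N(x^{[n-\tau]})$, which does not depend on $N'$ or $\lambda$. Then $(R+f)(x^{[\tau]})=\Phi(x)$ on $\F_{q^n}$. So the codeword $-f$ is within distance $\tau$ of $R$. It remains to count the distinct polynomials $\Phi$.

As $e<\tau$, the summands have disjoint supports, so $\Phi$ determines $G=u\circ x^{[\tau]}\circ v$. Let $Z=M_{N'}(N)$, which has dimension $\lfloor e/2\rfloor=\deg_qu$. Since $u$ vanishes on $v(N)=\lambda Z$, we have $\ker u=\lambda Z$. Put $\mu=\lambda^{q^\tau-1}$, and call the pair $(N',\mu)$ \emph{good} if
\[
\mu\notin\big\{z'/z^{[\tau]}:z,z'\in Z\setminus\{0\}\big\}.
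\]
For $x\in N$ and $z=M_{N'}(x)$, we have $G(x)=u(\lambda\mu z^{[\tau]})$. This vanishes if and only if $\mu z^{[\tau]}\in Z$. For a good pair, that happens only for $z=0$. Thus $N'=N\cap\ker G$.

Let $u_0,v_0,c$ be the coefficients of $x$ in $u,v,M_{N'}$. The coefficient of $x^{[\tau]}$ in $G$, divided by the coefficient of $x$ in $M_N$, is
\[
\frac{u_0v_0^{[\tau]}}{u_0v_0}=\mu\,c^{q^\tau-1}.
\]
So $\mu$ is determined as well, and distinct good pairs give distinct codewords.

There are $\qbin e{\lfloor e/2\rfloor}\ge q^{\lfloor e^2/4\rfloor}$ choices of $N'$. For each of them, $\mu$ takes $(q^n-1)/(q^\tau-1)\ge q^{n-\tau}$ values. At most $(q^{\lfloor e/2\rfloor}-1)^2<q^{\tau-1}\le\frac12q^{n-\tau}$ of these are not good.
\end{IEEEproof}

For $e=0$ this is the count of \cite{RW}. The theorem also gives linear codes of every length.

\begin{corollary}[Linear Codes]\label{cor:linear}
Let $2\tau\le n\le m$. There is an $\Fq$-linear code $\code\subseteq\Fq^{m\times n}$ of minimum distance $d$ with
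\[
\ell(\code,\tau)\ge\tfrac12\,q^{\,\tau+\lfloor(2\tau-d)^2/4\rfloor}.
\]
If $2\tau\mid m$, then $\code$ can be chosen to be a code $\Gab{n,k}$ over $\Fqm$.
\end{corollary}
\begin{IEEEproof}
By Theorem~\ref{thm:II}, the code $\Gab{2\tau,e+1}$ over $\F_{q^{2\tau}}$ has distance $d$ and such a list. Pad its matrices with zero rows and columns. If $2\tau\mid m$, regard it instead as a subcode of the Gabidulin code over $\Fqm$ with the same evaluation points, and apply Lemma~\ref{lem:lengthen}.
\end{IEEEproof}

\section{An Upper Bound for Prime Extension Degree}\label{sec:upper}

Theorem~\ref{thm:II} gives an exponential list already for $e=0$, where Theorem~\ref{thm:I} gives only $q+1$ codewords. We now show that such a gain cannot hold for all lengths.

\subsection{A Lemma on Cyclic Matroids}

Primality enters only through the next lemma. It plays the role that the Cauchy--Davenport inequality for field extensions \cite{HLX} plays for products of subspaces. The function $\phi$ in its proof is known from the study of Hadamard products of linear spaces \cite{Bernstein}, and the argument with tight sets is standard.

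\begin{lemma}[Two Bases with Prescribed Difference]\label{lem:bases}
Let $m$ be prime. Let $\mathcal M_1,\mathcal M_2$ be cyclic matroids on $\Zm$ of ranks $w$ and $s$, where $1\le w\le s<m$. Put $t=s-w+1$. There is a set $I\subseteq\{t+1,\dots,m-1\}$ of size $w-1$ such that $I\cup\{0\}$ is a basis of $\mathcal M_1$ and $I\cup\{1,\dots,t\}$ is a basis of $\mathcal M_2$.
\end{lemma}
\begin{IEEEproof}
Let $r_1,r_2$ be the rank functions. The dual of $\mathcal M_2$ has rank function $r_2^*(X)=|X|+r_2(\Zm\setminus X)-s$. The function
\[
\phi(X)=r_1(X)+r_2^*(X)-1
\]
is increasing, submodular and invariant under translation. A cyclic matroid of positive rank has no loops, so $\phi(\{i\})=1$. Also $\phi(\Zm)=m-t<m$. Let $\mathcal M$ be the cyclic matroid defined by $\phi$ as in (M1).

\emph{Step 1: $\mathcal M$ is connected.} The set $\Zm$ is dependent and there are no loops, so $\mathcal M$ has a circuit with at least two elements. The classes in (M3) form a partition that is invariant under translation, so they are the cosets of a subgroup of $\Zm$. This subgroup is nontrivial and $m$ is prime. Hence there is only one class.

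\emph{Step 2: $\mathcal M$ has rank $m-t$.} Let $B$ be a basis of $\mathcal M$. Call a nonempty set $T\subseteq B$ \emph{tight} if $\phi(T)=|T|$. Singletons are tight. If two tight sets $T,T'$ intersect, then
\[
\phi(T\cup T')\le|T|+|T'|-\phi(T\cap T')\le|T\cup T'|,
\]
so their union is tight. The maximal tight sets $T_1,\dots,T_c$ therefore partition $B$.

For $x\notin B$, let $S_x\cup\{x\}$ be the circuit contained in $B\cup\{x\}$, where $S_x\subseteq B$. Then $S_x\neq\emptyset$ and
\[
|S_x|\le\phi(S_x)\le\phi(S_x\cup\{x\})\le|S_x| .
\]
So $S_x$ is tight and lies in one $T_i$. Add $x$ to that $T_i$. This produces a partition of $\Zm$ into $c$ parts of ranks $|T_1|,\dots,|T_c|$, which add up to $|B|$. By Step~1, $c=1$, that is, $\phi(B)=|B|$.

Finally, $\phi(S_x\cup\{x\})=\phi(S_x)$ and submodularity give $\phi(B\cup\{x\})=\phi(B)$ for all $x\notin B$. Using submodularity again, $|B|=\phi(B)=\phi(\Zm)=m-t$.

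\emph{Step 3: choice of $I$.} Let $D=\{t+1,\dots,m-1\}$ and $J=\{1,\dots,t\}$. The set $D\cup\{0\}$ consists of $m-t$ cyclically consecutive elements. By Lemma~\ref{lem:consecutive}, it is independent in $\mathcal M$. So $\phi(X\cup\{0\})\ge|X|+1$ for every $X\subseteq D$. By the definition of $\phi$, this says
\[
\big(r_1(X\cup\{0\})-1\big)+\big(r_2((D\setminus X)\cup J)-t\big)\ \ge\ s-t=w-1 .
\]
By Lemma~\ref{lem:consecutive}, $\{0\}$ is independent in $\mathcal M_1$ and $J$ is independent in $\mathcal M_2$. The two brackets are therefore the ranks of $X$ in $\mathcal M_1/\{0\}$ and of $D\setminus X$ in $\mathcal M_2/J$. By (M2), these two contractions have a common independent set $I\subseteq D$ of size $w-1$. Since $|I|+1=w$ and $|I|+t=s$, the claim follows.
\end{IEEEproof}

\subsection{Points of Large Weight in a Linear Set}

Let $U\subseteq\Fqm^2$ be an $\Fq$-subspace. A \emph{point} is a one-dimensional $\Fqm$-subspace $L\subseteq\Fqm^2$, and its \emph{weight} is $\dim_{\Fq}(U\cap L)$. The points of positive weight form the \emph{linear set} of $U$. For $m=5$, the weight distributions of linear sets were determined in \cite{DV}. The following bound holds for every prime $m$.

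\begin{proposition}[Points of Large Weight]\label{prop:weights}
Let $m$ be prime, $\dim U=r\le m$ and $1\le w\le r/2$. The number of points of weight at least $w$ is at most
\[
\frac{q^{r-2w+2}-1}{q-1}.
\]
\end{proposition}
\begin{IEEEproof}
We may assume that there are at least two such points. Replace $w$ by the smallest of their weights. This does not increase the bound, and $2w\le r$ still holds because distinct points intersect trivially. After an $\Fqm$-linear change of coordinates, the point $\Fqm\times\{0\}$ has weight exactly $w$. Put
\[
P=\{x:(x,0)\in U\},\qquad Q=\{y:(x,y)\in U\text{ for some }x\}.
\]
These spaces have dimensions $w$ and $s=r-w$, with $w\le s<m$.

The rows of the Moore matrix of a basis of $P$, indexed by $\Zm$, define a matroid of rank $w$. It is cyclic, because raising all entries to the power $q$ shifts the rows and preserves ranks over $\Fqm$. In the same way, $Q$ defines a cyclic matroid of rank $s$. Take $I$ from Lemma~\ref{lem:bases}, with $t=r-2w+1$.

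For $(a,b)\in\Fqm^2$, consider the following $2(w-1)+t+1=r$ linear maps from $U$ to $\Fqm$:
\[
x^{[i]}\ \ (i\in I),\qquad y^{[i]}\ \ (i\in I),\qquad (ay-bx)^{[j]}\ \ (0\le j\le t).
\]
Evaluate them on a basis of $U$, with one row for each map, and let $\Delta(a,b)$ be the determinant. It is a homogeneous polynomial in $a,b$ of degree $1+q+\dots+q^t$. A change of the basis multiplies it by a nonzero constant.

Suppose that the point $L$ spanned by $(a,b)$ has weight at least $w$. Choose a basis whose first $w$ vectors lie in $L$. In the first $w$ columns, all rows $(ay-bx)^{[j]}$ vanish, and for each $i\in I$ the rows $x^{[i]}$ and $y^{[i]}$ are multiples of one vector. These $w$ columns therefore have rank at most $|I|=w-1$. Hence $\Delta(a,b)=0$.

It remains to show that $\Delta$ is not the zero polynomial. Expand $\Delta(1,b)$ using $(y-bx)^{[j]}=y^{[j]}-b^{[j]}x^{[j]}$. The exponents of $b$ that occur are sums of distinct powers of $q$, and different sums are different integers. Up to sign, the coefficient of $b^1$ is thus the determinant with rows
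\[
x^{[i]}\ \ (i\in I\cup\{0\}),\qquad y^{[i]}\ \ (i\in I\cup\{1,\dots,t\}).
\]
In a basis of $U$ that starts with a basis of $P\times\{0\}$, this matrix is block triangular. Its diagonal blocks consist of the rows $I\cup\{0\}$ of a Moore matrix of $P$ and the rows $I\cup\{1,\dots,t\}$ of a Moore matrix of $Q$. Both are invertible by the choice of $I$. So $\Delta\ne0$, and it vanishes on at most $1+q+\dots+q^t$ points.
\end{IEEEproof}

\subsection{The Upper Bound on the List Size}

\begin{theorem}[Bound III: Upper Bound for Prime $m$]\label{thm:III}
Let $m$ be prime, and let $\code=\Gab{n,k}$ over $\Fqm$ have arbitrary evaluation points.
\begin{enumerate}
\item If $k=1$ and $d/2\le\tau<d$, then $\displaystyle\ell(\code,\tau)\le\frac{q^{2\tau-d+2}-1}{q-1}<2q^{2\tau-d+1}$.
\item If $d$ is even and $\tau=d/2$, then $\displaystyle\ell(\code,\tau)\le\frac{q^{k+1}-1}{q-1}<2q^{k}$.
\end{enumerate}
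\end{theorem}
\begin{IEEEproof}
1) Here $d=n$. For a word $R:V\to\Fqm$, the space $U=\{(x,R(x)):x\in V\}$ has dimension $n$. The codeword $\lambda x$ is within distance $\tau$ of $R$ if and only if the point spanned by $(1,\lambda)$ has weight at least $n-\tau$. Apply Proposition~\ref{prop:weights} with $w=n-\tau$.

2) We use the key equation of syndrome decoding \cite{Gabidulin,Roth}. By \cite{Gabidulin}, there are linearly independent $h_1,\dots,h_n\in\Fqm$ such that every codeword satisfies $\sum_\nu c_\nu h_\nu^{[i]}=0$ for $0\le i\le d-2$. Let $H$ be their span. Fix a word $\mathbf r$ whose list has at least two members, and put $s_i=\sum_\nu r_\nu h_\nu^{[i]}$.

Any two of the errors $\mathbf r-\mathbf c$, with $\mathbf c$ in the list, differ by a matrix of rank at least $2\tau$. So all errors have rank exactly $\tau$, and their row spaces pairwise intersect trivially. Write one error as $\sum_{l=1}^\tau a_l\mathbf b_l$, where the $a_l\in\Fqm$ are linearly independent and the $\mathbf b_l\in\Fq^n$ form a basis of its row space. Put $x_l=\sum_\nu b_{l\nu}h_\nu$ and $H_{\mathbf c}=\langle x_1,\dots,x_\tau\rangle\subseteq H$. The spaces $H_{\mathbf c}$ have dimension $\tau$ and pairwise intersect trivially.

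We have $s_i=\sum_la_lx_l^{[i]}$ for $0\le i\le2\tau-2$, and hence
\[
s_{i+j}^{[-i]}=\sum_{l=1}^\tau a_l^{[-i]}x_l^{[j]}\qquad(0\le i\le\tau-2,\ \ 0\le j\le\tau).
\]
The $(\tau-1)\times(\tau+1)$ matrix on the left depends only on $\mathbf r$. It is a product of two Moore matrices of full rank, of sizes $(\tau-1)\times\tau$ and $\tau\times(\tau+1)$, so it has rank $\tau-1$ over $\Fqm$. Its right kernel has dimension two over $\Fqm$ and contains the coefficient vector of every $M_{H_{\mathbf c}}$.

Let $A$ and $B$ be two of the polynomials $M_{H_{\mathbf c}}$. Being monic and distinct, they span this kernel. Their only common root is $0$, so $U=\{(A(x),B(x)):x\in H\}$ has dimension $n$. For each $\mathbf c$ in the list, write $M_{H_{\mathbf c}}=aA+bB$. The point $\{(x,y):ax+by=0\}$ contains the image of $H_{\mathbf c}$, so it has weight at least $\tau$. Distinct codewords give distinct points, since the $M_{H_{\mathbf c}}$ are distinct and monic. Apply Proposition~\ref{prop:weights} with $w=\tau$, and note that $n-2\tau+2=k+1$.
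\end{IEEEproof}

Together with Theorem~\ref{thm:I}, this determines the list size of a full-length code at every radius in one case.

\begin{corollary}[Special Case $k=1$]\label{cor:tight}
Let $n=m$ be prime and $n/2\le\tau<n$. Then
\[
q^{2\tau-n+1}+1\ \le\ \ell(\Gab{n,1},\tau)\ \le\ q^{2\tau-n+1}+q^{2\tau-n}+\dots+q+1 .
\]
\end{corollary}

\section{The List Size of Arbitrary Rank-Metric Codes}\label{sec:general}

\subsection{Constant-Rank Codes from Codes with a Zero Block}

As observed in \cite{WZ}, a code whose words all have rank $\tau$ is a list around the zero word. The constant-rank codes in \cite{GY,WZ} are built by pairing two subspace codes. We start instead from matrices of the shape
\begin{equation}\label{eq:hook}
\mat X=\begin{pmatrix}\mat G&\mat B\\ \mat A&\mat 0\end{pmatrix}\in\Fq^{m\times n},\qquad\mat G\in\Fq^{\tau\times\tau},
\end{equation}
and apply a block pivot, which turns out to preserve all distances.

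\begin{lemma}[Pivoting]\label{lem:pivot}
Let $\mathsf D$ be a code of minimum distance at least $d$ whose matrices have the shape \eqref{eq:hook}. There is a code in $\Fq^{m\times n}$ of minimum distance at least $d$ with more than $\kappa_q|\mathsf D|$ words, all of rank $\tau$.
\end{lemma}
\begin{IEEEproof}
A uniformly random $\tau\times\tau$ matrix is invertible with probability greater than $\kappa_q$. By averaging, there is a matrix $\mat G_0$ such that $\mat G+\mat G_0$ is invertible for more than $\kappa_q|\mathsf D|$ codewords. Translate the code by $\mat G_0$ in the upper left block and keep only these words. We may thus assume that $\mat G$ is always invertible. The matrix
\[
\Psi(\mat X)=\begin{pmatrix}\mat I_\tau\\ \mat A\end{pmatrix}\mat G^{-1}\begin{pmatrix}\mat I_\tau&\mat B\end{pmatrix}
\]
has rank $\tau$. We claim that $\rk(\Psi(\mat X)-\Psi(\mat X'))=\rk(\mat X-\mat X')$.

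For a column vector $(\mathbf x,\mathbf y)\in\Fq^\tau\times\Fq^{n-\tau}$, put $\mathbf z=\mat G^{-1}(\mathbf x+\mat B\mathbf y)$. The vector lies in the kernel of $\Psi(\mat X)-\Psi(\mat X')$ if and only if $\mat G'\mathbf z=\mathbf x+\mat B'\mathbf y$ and $\mat A\mathbf z=\mat A'\mathbf z$. Since $\mathbf x=\mat G\mathbf z-\mat B\mathbf y$, these conditions read
\[
(\mat G-\mat G')\mathbf z-(\mat B-\mat B')\mathbf y=\mathbf 0,\qquad(\mat A-\mat A')\mathbf z=\mathbf 0 .
\]
So the linear bijection $(\mathbf x,\mathbf y)\mapsto(\mathbf z,-\mathbf y)$ maps this kernel onto the kernel of $\mat X-\mat X'$.
\end{IEEEproof}

Linear codes of the shape \eqref{eq:hook} are Ferrers diagram codes in the sense of Etzion and Silberstein \cite{ES}. The ones we need are simple subcodes of Gabidulin codes, for which we claim no novelty.

\begin{lemma}[Codes with a Zero Block]\label{lem:block}
Let $g\mid s$ and $1\le j\le s+g$. There is a linear code in $\Fq^{(s+g)\times(s+g)}$ with $q^{sj}$ words and minimum distance at least $s+g-j+1$ whose lower right $g\times g$ block is zero.
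\end{lemma}
\begin{IEEEproof}
The field $K=\F_{q^{s+g}}$ contains $\F_{q^g}$. Let $W\subseteq K$ be an $\F_{q^g}$-subspace of $\Fq$-dimension $s$. Take the linearized polynomials of $q$-degree less than $j$ with coefficients in $W$. The nonzero ones have rank at least $s+g-j+1$ on $K$, and all of them map $\F_{q^g}$ into $W$. Use a basis of the domain whose last $g$ vectors span $\F_{q^g}$, and a basis of the target whose first $s$ vectors span $W$.
\end{IEEEproof}

\subsection{Matching Bounds on the List Size}

The upper bound below is the packing argument of \cite[Theorem~2]{WZ} and \cite{WXS}, applied to the whole ball at once and also in dual form. The new part is the lower bound.

\begin{theorem}[Bound IV: The Largest List Size]\label{thm:IV}
Let $d/2\le\tau<d\le n\le m$ and
\[
E=\min\big\{(2\tau-d+1)(n-\tau),\ \tau(n-d+1)\big\}.
\]
Then $L_q(m,n,d,\tau)<\kappa_q^{-1}q^E$. Suppose that $2\tau\le m$, or that $\tau$ has a divisor $g$ with $n-\tau\le g\le m-\tau$. Then
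\[
\kappa_q\,q^E<L_q(m,n,d,\tau)<\kappa_q^{-1}\,q^E ,
\]
and the lower bound is attained by a code of constant rank $\tau$.
\end{theorem}
\begin{IEEEproof}
\emph{Upper bound.} For each codeword $\mathbf c$ in a list around $\mathbf r$, choose a $\tau$-dimensional subspace of $\Fq^n$ containing the row space of $\mathbf r-\mathbf c$. The sum of any two of these subspaces has dimension at least $d$. So they pairwise intersect in dimension at most $e$, and their orthogonal complements pairwise intersect in dimension at most $n-d=k-1$. We have $e+1\le\tau$ and $k\le n-\tau$. Counting the subspaces of dimension $e+1$ in the former and of dimension $k$ in the latter, the size of the list is at most
\[
\min\left\{\qbin n{e+1}\Big/\qbin\tau{e+1},\ \ \qbin nk\Big/\qbin{n-\tau}k\right\}.
\]
For $j\le a\le n$,
\[
\qbin nj\Big/\qbin aj=\prod_{i=0}^{j-1}\frac{q^n-q^i}{q^a-q^i}<\kappa_q^{-1}q^{j(n-a)},
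\]
which proves the upper bound.

\emph{Lower bound.} By Lemma~\ref{lem:pivot}, it suffices to find a code of the shape \eqref{eq:hook} with at least $q^E$ words and minimum distance at least $d$. Deleting a row or a column lowers a rank by at most one.

First let $2\tau\le n$. Apply Lemma~\ref{lem:block} with $s=g=n-\tau$ and $j=e+1$, and delete the first $s-\tau$ rows and the first $s-\tau$ columns. We obtain $q^{(n-\tau)(e+1)}$ matrices of size $n\times n$ with a zero block of size $(n-\tau)\times(n-\tau)$. Their distance is at least $2s-e-2(s-\tau)=d$. Append $m-n$ zero rows.

Now let $2\tau>n$. Then $\tau$ has a divisor $g$ with $n-\tau\le g\le m-\tau$, since we can take $g=\tau$ if $2\tau\le m$. Apply Lemma~\ref{lem:block} with $s=\tau$ and $j=k$, and delete the last $\tau+g-n$ columns. We obtain $q^{\tau k}$ matrices of size $(\tau+g)\times n$ with a zero block of size $g\times(n-\tau)$. Their distance is at least $(\tau+g-k+1)-(\tau+g-n)=d$. Append $m-\tau-g$ zero rows.
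\end{IEEEproof}

\begin{remark}[Comparison with Earlier Bounds]
For $2\tau\le n$ we have $E=(2\tau-d+1)(n-\tau)$. For odd $d$, this is exactly twice the exponent of the lower bound in \cite[Theorem~4]{WZ}. In \cite{WZ}, the exponent $E$ was shown to be attained if $\tau=d/2$ or $m\ge(n-\tau)(2\tau-d+1)+\tau+1$, by means of a result from \cite{GY}. Theorem~\ref{thm:IV} shows that $m=n$ suffices. It also determines the largest size of a constant-rank code with these parameters up to a constant factor.
\end{remark}

\section{Interpretation and Conclusion}\label{sec:concl}

By Corollary~\ref{cor:radius}, no family of full-length Gabidulin codes with relative distance $\delta>0$ can be list decoded in polynomial time at a fixed relative radius above $\delta/2$. In relative terms, the Johnson radius is thus not the threshold for any such family. This failure needs no intermediate field, since it occurs for prime lengths as well.

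Intermediate fields do affect the size of the lists. For $k=1$ and even $n=m$, Theorem~\ref{thm:II} gives $q^{n/2}+1$ codewords at the first radius beyond unique decoding. For $k=1$ and odd prime $n=m$, Corollary~\ref{cor:tight} allows at most $q^2+q+1$. For fixed $q$, Theorem~\ref{thm:I} gives superpolynomial lists for all full-length codes once $2\tau-d$ grows faster than $\log n$. Corollary~\ref{cor:tight} shows that no slower growth suffices for all of them.

For arbitrary codes, Theorem~\ref{thm:IV} shows that the packing bound has the correct order for all $\tau\le m/2$. For fixed relative distance $\delta<1$ and any fixed relative radius above $\delta/2$, Corollary~\ref{cor:linear} shows that linear codes also reach lists of size $q^{\Theta(n^2)}$, although with a smaller constant in the exponent. (For relative radii above $1/2$, apply it with $\tau=\lfloor n/2\rfloor$.)

Two questions remain open. The first concerns full-length codes of \emph{fixed positive rate} and prime length, at radii with $2\tau-d=O(\log n)$. For $\tau=d/2$, our bounds place the list size between $q+1$ and $2q^k$, and we do not know whether it is polynomial in $n$. The second is whether the lower bound of Theorem~\ref{thm:IV} holds for all $\tau>m/2$. By Lemma~\ref{lem:pivot}, a Ferrers diagram code of the shape \eqref{eq:hook} with distance $d$ and dimension $E$ would suffice.

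\end{document}
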